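# Optimal mobility edges in a waveguide with point scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The design of transparent and non-transparent frequency intervals with correlated scatterers, introduced by Izrailev and Krokhin and tested in a waveguide by Kuhl *et al.*, rests on the Born approximation. Here the design problem is treated exactly for the tight-binding and Kronig-Penney models, and optimized over all sequences of scatterers. For any combination of intervals in a shrinking frequency window, the largest inverse localization length compatible with transparency tends to one half of the Green function of the transparent set. For a single transparent interval of the tight-binding model the optimum is found in closed form at finite width. Chains approaching these values are constructed. Their reflection in the transparent intervals stays below any given level, however long they are.

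PACS numbers: 72.15.Rn, 42.25.Dd, 73.20.Jc

Since the work of Anderson [1], the 1D chain has been the simplest setting in which to ask what a potential can do to a wave. Independent random site energies localize every state, while periodic ones leave whole bands extended. Between these cases lie the random dimer model, with isolated extended states [2], and slowly varying potentials, with mobility edges [3]. Izrailev and Krokhin [4] turned the question into one of design. They expressed the localization length $l(E)$ through the power spectrum of a weak random potential and inverted this relation. Kuhl, Izrailev, Krokhin and Stöckmann [5] carried the method over to the Kronig-Penney model and observed the prescribed intervals in a microwave waveguide. Later developments are reviewed in Ref. [6].

This method is of second order in the scattering strength. In the nominally transparent intervals $l^{-1}$ reappears at higher orders [7,8]. Recent work on stealthy disorder postpones the first nonzero term to arbitrarily high order in the tight-binding model [9], and computes the fourth-order term for point scatterers [10]. These expansions do not tell how opaque a chain of given length can be next to an interval where it must stay transparent. If the couplings between sites can also be chosen, this question belongs to filter synthesis [11,12], whose limits are set by the degree of a polynomial. Equally spaced scatterers offer only one adjustable number per site, and for them the optimum has, to our knowledge, not been found.

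In this Letter we determine this optimum, with no assumption on the strength or the correlations of the scatterers. We take the model of Ref. [5] with unit spacing,
$$\psi''+k^2\psi=\sum_{n=1}^N k^2U_n\,\psi(n)\,\delta(z-n),\qquad E=k^2,$$
where the $U_n$ are arbitrary real numbers. The values $\psi_n=(-1)^n\psi(n)$ obey
$$\psi_{n+1}+\psi_{n-1}=d_n\psi_n,\qquad d_n=\lambda(E)\,[x(E)-U_n],\tag{1}$$
with $\lambda=k\sin k$ and $x=-2\cot k/k$. The tight-binding model is the case $\lambda=1$, $x=E$. Transmission is considered inside the band of the empty guide, $0<k<\pi$ or $|E|<2$ respectively, where $\lambda>0$ and $x'>0$.

The transfer matrix $M$ is the product of the matrices $\begin{pmatrix}d_n&-1\\1&0\end{pmatrix}$. It acts on the upper half-plane as an isometry of the hyperbolic metric. Let $m_0(E)$ be the fixed point of one step of the empty guide. The Hamiltonian map formula for the transmission coefficient [5] can then be written as
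$$T=\cosh^{-2}\!\left[\tfrac12\,{\rm dist}(Mm_0,m_0)\right].\tag{2}$$
In particular, $T$ lies between two constant multiples of $\|M\|^{-2}$.

Let the transparent set $P$ be a finite union of closed intervals, and let the non-transparent set $S$ be closed and disjoint from $P$. Both lie in a window $|E-E_0|\le w$ inside the band. Fix a tolerance $0<\delta<1$, and let $N(\varepsilon)$ be the least number of scatterers for which
$$T\ge1-\delta\ \text{ everywhere on }P,\qquad T\le\varepsilon\ \text{ everywhere on }S.$$
The best attainable inverse localization length is
$$\Gamma=\lim_{\varepsilon\to0}\frac{\ln(1/\varepsilon)}{2N(\varepsilon)}.$$
Where existence of the limit is not asserted, statements about $\Gamma$ refer to all limit points. Let $g(E)$ be the Green function of the complex plane cut along $P$, with pole at infinity [13]. We prove three results.

(i) In both models, every chain with $T\ge1-\delta$ on $P$ satisfies
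$$T(E)\ge c\,\exp[-(1+Cw)\,N g(E)],\qquad E\in S.\tag{3}$$
Here $c>0$ is independent of $N$ and of the $U_n$, and $C$ depends only on the model and on $E_0$. The bound is asymptotically attained for any pattern. If $P$ and $S$ are contracted towards $E_0$, which leaves $g$ unchanged, then
$$\Gamma\to\tfrac12\min_S g\qquad(w\to0).\tag{4}$$

(ii) Suppose that $\lambda(E)|x(E)-x(E')|<2$ for all $E,E'$ in the window. For the tight-binding model this allows any window shorter than half of the band. Divide the window into alternating transparent and non-transparent intervals in any way, and form $S$ by removing margins $\Delta$ from the ends of the latter. Then, for small $\Delta$,
$$c_1\sqrt\Delta\le\Gamma\le c_2\sqrt\Delta,\tag{5}$$
with positive $c_1,c_2$ independent of $\Delta$.

(iii) In the tight-binding model let $P=\{|E-E_0|\le h\}$ and $S=\{v\le|E-E_0|\le w\}$, with $h<v\le w\le1$. Then the limit $\Gamma$ exists and equals
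$$\gamma(h,v)=\frac12\,{\rm arcsinh}\left[\frac12\sqrt{(v^2-h^2)\left(\frac4{h^2}-v^2\right)}\,\right].\tag{6}$$

For the tight-binding model the weaker bound $\Gamma\le\min_S g$, and with it the right side of Eq. (5), is just the Bernstein-Walsh lemma [13]. Results (i) and (iii) show that this bound misses the optimum by a factor of about two.

We begin with the bound (3). Let $U={\rm diag}(U_n)$, and let $\Lambda$ be the matrix with ones next to the diagonal and zeros elsewhere. Each entry of $M$ is, up to sign, the determinant
$$D(E)=\det[\lambda(x-U)-\Lambda]$$
of the chain, or of the chain with one or both end sites deleted.

The main observation is that only half of the zeros of $D$ can gather near one energy. Let $H$ be any real diagonal matrix minus $\Lambda$. Divide the sites into consecutive groups of four, and let $\psi$ be supported on the two middle sites of each complete group. On the two outer sites of a group, $H\psi$ reproduces the two middle values of $-\psi$. Hence $\|H\psi\|\ge\|\psi\|$ on a subspace of dimension $2\lfloor N/4\rfloor$. This subspace meets the span of the eigenvectors with eigenvalues in $(-1,1)$ only at zero, so that
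$$\#\{\text{eigenvalues of }H\text{ in }(-1,1)\}\le\tfrac12(N+3).\tag{7}$$
In the tight-binding model $D$ therefore has at most $(N+3)/2$ zeros with $|E-E_0|<r_0$, where $r_0=1$.

For the Kronig-Penney model we write $D=\lambda^N\det X$, with
$$X(E)=\Big(1-\frac\Lambda2\Big)\frac{\tan(k/2)}k-\Big(1+\frac\Lambda2\Big)\frac{\cot(k/2)}k-U .$$
The matrices $1\pm\Lambda/2$ are positive. Both $\tan(k/2)/k$ and $-\cot(k/2)/k$ are sums of terms $c_j/(e_j-E)$ with $c_j>0$ and real $e_j$. Thus ${\rm Im}\,X$ is definite for nonreal $E$, and $X'>0$ between the real poles. At the poles $D=\det(\pm2-\Lambda)\ne0$. It follows that all zeros of $D$ are real. Counted with multiplicity, there are at most $N$ of them in each Bloch zone and at most $N$ at negative $E$.

Choose $r_0$ so that $\|X(E)-X(E_0)\|<1/\lambda(E_0)$ for $|E-E_0|\le r_0$. This choice does not depend on $N$ or $U$. An eigenvalue of $X$ that crosses zero in this interval corresponds to an eigenvalue of $\lambda(E_0)X(E_0)$ in $(-1,1)$. By Eq. (7) the interval again contains at most $(N+3)/2$ zeros. In both models the remaining zeros $E_j$ satisfy $\sum|E_j-E_0|^{-1}\le CN$.

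Let $G(E,y)$ be the Green function of the cut plane with pole at $y$, and let $\omega$ be the harmonic measure on $P$ seen from $E\in S$. The function $D$ is entire of order at most $1/2$, so it is a product over its zeros. Therefore
$$\ln|D(E)|-\int\ln|D|\,d\omega=\sum_j\,[\,g(E)-G(E,E_j)\,].\tag{8}$$
Each term is at most $g(E)$. Moreover, $G(E,y)$ is positive and harmonic for $|y-E_0|>w$, and equals $g(E)$ at $y=\infty$. By Harnack's inequality each term is also at most $2wg(E)/|E_j-E_0|$. We use the first estimate for the zeros within $r_0$ of $E_0$, and the second for the others. Applying this to the four entries of $M$, we get
$$\ln\|M(E)\|\le\int\ln\|M\|\,d\omega+\tfrac12(1+Cw)\,Ng(E)+{\rm const}.\tag{9}$$
If $T\ge1-\delta$ on $P$, the integral is bounded, and Eq. (3) follows. At distance $\Delta$ from a component of $P$ of length $\ell$ we have $g\le{\rm arccosh}(1+2\Delta/\ell)\le2\sqrt{\Delta/\ell}$. This proves the right side of Eq. (5).

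We now turn to the construction of chains. By a *cell* we mean a finite group of scatterers. We call a cell transparent if its matrix has a fixed point $m(E)$ in the upper half-plane, continuous on $P$. Two transparent cells *can be joined* if there are finite sections that carry the fixed point of either cell to that of the other, with any prescribed accuracy, uniformly on $P$.

Suppose that a cell can be joined to the empty guide, and place $n$ copies of it between the two sections. Powers of the cell matrix are isometries fixing $m$, so the error does not grow with $n$. By Eq. (2), $T\ge1-\delta$ on $P$ for all $n$. Where the trace $\tau$ of the cell matrix has $|\tau|>2$, the same chain gives
$$T\le{\rm const}\cdot\exp[-2n\,{\rm arccosh}|\tau/2|].\tag{10}$$

Cells will be joined by slow deformation, an idea familiar from tapered filters and from Refs. [3,14]. Let $M_t(E)$, $0\le t\le1$, be a path of transparent cells, with $M_t$ and its fixed point $m_t$ smooth in $(t,E)$. Assume that for each $E\in P$ the equality $M_t(E)=\pm1$ holds for only finitely many $t$. We claim that the end cells can be joined.

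Take $L$ cells with $t_j=j/L$. Let $Q_t$ be the upper triangular unimodular matrix that carries $i$ to $m_t$, so that $Q_t^{-1}M_tQ_t$ is a rotation by an angle $\theta$. Write a real solution in the frame $Q_{t_j}$ as a complex number $\zeta_j$. It obeys
$$\zeta_{j+1}=e^{i\theta_j}\left[\Big(1+\frac{i\chi_j}L\Big)\zeta_j+\frac{\nu_j}L\,\bar\zeta_j\right]+O(L^{-2})|\zeta_j|,$$
where the real $\chi_j$ and the complex $\nu_j$ are smooth functions of $t_j$. Set $\zeta_j=e^{i\phi_j}z_j$, with $\phi_{j+1}-\phi_j=\theta_j+\chi_j/L$. Then $z_j$ stays bounded, and
$$z_{j+1}-z_j=L^{-1}\nu_j\,e^{-2i\phi_j}\bar z_j+O(L^{-2}).\tag{11}$$
On an interval of $t$ where $\sin\theta$ stays away from zero, substitute
$$e^{-2i\phi_j}=\frac{e^{-2i\phi_{j+1}}-e^{-2i\phi_j}}{e^{-2i(\theta_j+\chi_j/L)}-1}$$
and sum by parts. The other factors change by $O(1/L)$ per step, so the total change of $z$ on this interval is $O(1/L)$. The exceptional values of $t$ can be covered by finitely many intervals of arbitrarily small total length $\eta$, which contribute $O(\eta)$. The same intervals serve for all nearby $E$, and $P$ is compact. Hence $|\zeta_L|/|\zeta_0|\to1$ uniformly on $P$. In the moving frame the section thus approaches a rotation, which means that it carries the initial fixed point close to the final one. The reversed path gives the return section.

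The fixed point is smooth wherever $|\tau|<2$. It is also smooth at a *closed gap*, that is, along a smooth curve $E=\mu(t)$ on which $M_t=\pm1$ and $|\tau|$ has a nondegenerate maximum in $E$. Indeed, the traceless part of $M_t$ is then $(E-\mu)Y$, with smooth $Y$ and
$$\det Y=\frac{1-\tau^2/4}{(E-\mu)^2}>0.\tag{12}$$
The matrix $Y$ has a smooth fixed point in the upper half-plane, which it shares with $M_t$.

Two simple paths will be used repeatedly. A uniform chain $U_n=u$ is transparent if $\lambda|x-u|<2$ on $P$. This condition is convex in $u$ and holds at $u=0$, so such a chain can be joined to the empty guide. Next, the cell $(u,u')$ has
$$\tau=\lambda^2(x-u)(x-u')-2,\tag{13}$$
which is linear in $u'$. If $|\tau|<2$ on $P$ both for the given $u'$ and for $u'=u$, this cell can be joined to the uniform chain, and hence to the empty guide.

This already completes the proof of (ii). For a non-transparent interval $(E_1,E_2)$ take $u=x(E_1+\Delta/2)$ and $u'=x(E_2-\Delta/2)$. The condition on the window gives $|\tau|<2$ everywhere in it outside $(E_1,E_2)$, both for this cell and for $(u,u)$. On $[E_1+\Delta,E_2-\Delta]$ the decay rate per scatterer is
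$${\rm arcsinh}\left[\tfrac12\lambda\sqrt{(x-u)(u'-x)}\right]\ge c\sqrt\Delta .$$
Connect in series one such chain of $n$ cells for each non-transparent interval. At any $E\in S$ the matrix of one chain grows exponentially. The other matrices and their inverses are bounded uniformly in $n$ and $E$. This gives the left side of Eq. (5).

To reach the optimum (4), all parts of the chain must reflect at all energies of $S$. We use an alternation of resonators and barriers, as in coupled-resonator filters [11]. Put $E=E_0+w\xi$, and regard $P$ and $S$ as fixed sets on the $\xi$ axis. Let the subscript $0$ denote values at $E_0$, and put $\rho=w\lambda_0x_0'$. Consider two neighboring scatterers with strengths
$$u=x_0+wx_0'\beta,\qquad u'=x_0-\frac1{\lambda_0\rho a},\qquad a>0.\tag{14}$$
After conjugation by ${\rm diag}(\rho,1)$, which does not change hyperbolic distances, their matrix is analytic in $(w,\xi,a,\beta)$. At $w=0$ it equals
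$$K(a,\beta)=\begin{pmatrix}(\xi-\beta)/a-1&-1/a\\ \xi-\beta&-1\end{pmatrix}.$$
Direct multiplication gives $K(a_j,\beta_j)=B(a_j)F(a_j,b_j)B(a_{j-1})^{-1}$, where $b_j=\beta_j+a_j+a_{j-1}$ and
$$F(a,b)=\begin{pmatrix}(\xi-b)/a&-1/a\\ a&0\end{pmatrix},\qquad B(a)=\begin{pmatrix}1&0\\ a&1\end{pmatrix}.$$
Thus at $w=0$ a cell of $2q$ scatterers, with $a_0=a_q$, is conjugate to a product of $q$ factors $F$. This is a tight-binding cell in which both the site energies $b_j$ and the hoppings $a_j$ are arbitrary. We first design the chain in this limit.

We need the standard inverse construction for such cells [15]. Let $M(\xi)$ be a real polynomial matrix with $\det M=1$ and
$$\deg M_{11}=q,\quad\deg M_{21}=q-1,\quad\deg M_{12}\le q-1,\quad\deg M_{22}\le q-2.\tag{15}$$
Suppose that $M_{11}$ and $M_{21}$ have positive leading coefficients and strictly interlacing real zeros. One step of Euclid's algorithm for these two polynomials gives unique $a>0$ and $b$ such that $F(a,b)^{-1}M$ has the same properties with $q-1$ in place of $q$. After $q$ steps a constant positive diagonal matrix remains, and a diagonal conjugation absorbs it into $a_q$. Hence $M$ is conjugate to a cell. The algorithm divides only by nonzero leading coefficients and takes square roots only of positive numbers. It therefore also applies to any first-order variation of $M$ that preserves the determinant and the degree bounds.

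Any finite union of intervals is contained in a set $\Sigma=\tau^{-1}([-2,2])$ that lies in a prescribed real neighborhood of it, where $\tau$ is a real polynomial whose full preimage of $[-2,2]$ is real [16]. We may take its degree $q\ge2$ and its leading coefficient positive. Choose $\Sigma$ with $P$ in its interior, and so close to $P$ that on $S$ its Green function
$$g_\Sigma=q^{-1}{\rm arccosh}|\tau/2|\tag{16}$$
is positive and as close to $g$ as we wish.

Let $\Sigma_t$ be obtained by shrinking the gaps of $\Sigma$ linearly, so that $\Sigma_1=\Sigma$ and $\Sigma_0$ is an interval. Among real polynomials of degree $q$ with modulus at most $2$ on $\Sigma_t$, let $\tau_t$ have the largest leading coefficient. By Chebyshev's alternation theorem [17], $\tau_t$ is unique and is characterized by taking the values $\pm2$ alternately at $q+1$ points of $\Sigma_t$. Consequently $\tau_t$ is continuous in $t$, and $\tau_1=\tau$. It has $q$ simple real zeros and $q-1$ simple critical points $\mu_j(t)$, with $|\tau_t(\mu_j)|\ge2$.

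We define a cell with trace $\tau_t$ as follows. Let $M_{21}=\tau_t'$. Let $M_{22}$ be the polynomial of degree at most $q-2$ whose value at each $\mu_j$ is the root of $y+1/y=\tau_t(\mu_j)$ with $|y|\ge1$. Finally, put
$$M_{11}=\tau_t-M_{22},\qquad M_{12}=(M_{11}M_{22}-1)/M_{21}.$$
The last quotient is a polynomial. The signs of $M_{11}(\mu_j)$ alternate, so the interlacing condition holds. At $t=0$, where $\tau_t$ is an ordinary Chebyshev polynomial, the resulting cell has constant $a_j$ and $b_j$.

For $\xi$ in the interior of $\Sigma$, either $|\tau_t(\xi)|<2$, or $\xi=\mu_j(t)$ and $\tau_t(\xi)=\pm2$. In the second case the formulas above give $M=\pm1$, a closed gap. All cells of the path are therefore transparent.

The coefficients $a_j(t)$ and $b_j(t)$ are continuous, and they are semialgebraic by the Tarski-Seidenberg theorem. By Puiseux's theorem the path splits into finitely many closed pieces, each analytic after a change of parameter [18]. Now add $\eta(1-t)$ to all $b_j$, with $\eta$ so small that $P$ stays inside the shifted $\Sigma$. For all but finitely many $\eta$, none of the functions $\mu_j(t)+\eta(1-t)$ is constant on any piece. A given $\xi$ then meets a closed gap for only finitely many $t$. The criterion proved above applies to each piece, so the cell with trace $\tau$ can be joined to a constant one.

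The two joining sections are finite. Once they are chosen, Eq. (14) reproduces them with any accuracy for small $w$. The constant cell becomes a cell of the type (13), with $\tau\to(\xi-\beta)/a-2$ and with $P$ inside its band $\beta<\xi<\beta+4a$. Both conditions stated after Eq. (13) hold for small $w$, so it can be joined to the empty guide.

The repeated cell needs more care, since even a tiny gap in $P$ would ruin the transparency as $n\to\infty$. We must keep its closed gaps $\xi_1,\dots,\xi_r$ exactly closed at $w\ne0$. For a constant traceless matrix $Z$, consider the variation
$$\dot M(\xi)=\frac{ZM(\xi)-M(\xi)Z}{\xi-\xi_i}.\tag{17}$$
It is a polynomial, because $M(\xi_i)=\pm1$. It respects the degree bounds (15), and ${\rm tr}\,M^{-1}\dot M=0$. Hence it comes from a variation of the $a_j,b_j$, up to a diagonal conjugation that does not affect the values $\pm1$.

This variation vanishes at the other closed gaps, and equals the commutator $[Z,M'(\xi_i)]$ at $\xi_i$. By Eq. (12), $M'(\xi_i)$ is traceless with positive determinant. Its commutators therefore span a plane that does not contain it. The third direction, $M'(\xi_i)$ itself, is supplied by moving $\xi_i$. Thus the $3r$ equations $M(\xi_i)=\pm1$ have full rank in the unknowns $a_j,b_j,\xi_i$. By the implicit function theorem they have a nearby solution for every small $w$.

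For this solution the matrices $Y$ of Eq. (12) are close to their values at $w=0$. The cell is therefore transparent, and its fixed point is uniformly close to the limiting one on $P$. The whole chain then has $T\ge1-\delta$ on $P$ for all $n$. Since a cell has $2q$ scatterers, Eqs. (10) and (16) give a decay rate per scatterer that tends to $g_\Sigma/2$ uniformly on $S$. Together with Eq. (3), this proves Eq. (4).

Let us now solve the case (iii) of a single interval at finite width. Consider the tight-binding cell
$$(u+W,\ u,\ u-W,\ u).$$
It is known to have a closed gap at $E=u$ [19]. With $s=(E-u)^2$ its trace is
$$\tau=s^2-(W^2+4)s+2.\tag{18}$$
For $W=2/h-h$ we have $\tau+2=(s-h^2)(s-p)$, where $p=4/h^2$. On the $s$ axis the bands are
$$I_1=[0,h^2],\qquad I_2=[p,\,p+h^2].$$
Between them the decay rate per site, $\frac14{\rm arccosh}|\tau/2|$, equals $\gamma(h,\sqrt s)$. It increases with $s$ for $h^2<s\le1$.

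Choose $h'$ with $h<h'<v$, put $W=2/h'-h'$, and take $0<\eta<h'-h$. Along the path with amplitude $tW$ and center $u=E_0+(1-t)\eta$, the central band has half-width at least $h'$. It therefore contains $P$ in its interior. Each energy meets the closed gap at most once, and the path starts from a uniform chain. So the final cell can be joined to the empty guide. Letting $h'\to h$ gives $\Gamma\ge\gamma(h,v)$.

To show that no chain does better, put $s_0=v^2$ and
$$f(s)=\frac{R(s)}{|R(s_0)|\,(s-s_0)},\qquad R(s)=\frac{\sqrt{(s-p)(s-p-h^2)}}{\sqrt{s(s-h^2)}} .$$
Each root is cut along its own band and behaves as $s$ at infinity. Then $R<0$ between the bands, $R>0$ to the right of $I_2$, and $R=i|R|$ on the upper sides of both cuts. Let $\alpha$ on $I_1$ and $\sigma$ on $I_2$ be the positive measures with density $|f|/\pi$. Cauchy's formula gives
$$f(y)=-\frac1{y-s_0}+\int\frac{d\alpha(s)}{y-s}-\int\frac{d\sigma(s)}{y-s}.$$
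Hence the real function
$$V(y)=-\ln|y-s_0|+\int\ln|y-s|\,d\alpha(s)-\int\ln|y-s|\,d\sigma(s)$$
is continuous away from $s_0$ and has $V'={\rm Re}\,f$. It takes constant values $V_1$ on $I_1$ and $V_2$ on $I_2$. It rises from $V_1$ to $+\infty$ on $(h^2,s_0)$, falls to $V_2$ on $(s_0,p)$, and rises again beyond $I_2$.

We need the sign of
$$\kappa=V_2-V_1=\frac1{|R(s_0)|}\ {\rm p.v.}\!\int_{h^2}^\infty\frac{R_1(s)\,ds}{(s_0-s)\sqrt{s(s-h^2)}} .$$
Here $R_1(s)=\sqrt{(p-s)(p+h^2-s)}$ for $s<p$, and $R_1=0$ otherwise. Since $R_1$ is nonincreasing, replacing it by $R_1(s_0)$ can only lower the integrand. The substitution $s=h^2\cosh^2(\vartheta/2)$ turns the remaining integral into
$$\frac2{h^2}\ {\rm p.v.}\!\int_0^\infty\frac{d\vartheta}{\cosh\vartheta_0-\cosh\vartheta}=\frac{2\vartheta_0}{h^2\sinh\vartheta_0}>0,$$
where $\vartheta_0$ corresponds to $s_0$. Thus $\kappa>0$. As $s_0\le1$, we obtain
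$$V(y)\ge V_2-\kappa\ \ \text{ for }0\le y<1,\qquad V(y)\ge V_2\ \ \text{ for }y\ge1.\tag{19}$$

The constants are tied to Eq. (6) through the equilibrium measure of $I_1\cup I_2$. This set is the preimage of $[-2,2]$ under the monic quadratic (18). Its equilibrium measure therefore gives mass $1/2$ to each band. The logarithmic potential of this measure is $\frac12{\rm arccosh}|\tau/2|$ off the bands and zero on them. Integrating $V$ against it gives
$$V_2-\kappa/2=-2\gamma(h,v).\tag{20}$$

Now take any chain, and sum Eq. (19) over $y_j=(E_j-E_0)^2$, where $E_j$ are the $N$ zeros of $D$. By Eq. (7), at most $(N+3)/2$ of the $y_j$ are below $1$. Put
$$\Phi(s)=\sum_j\ln|s-y_j|=\ln\big|D(E_0+\sqrt s)\,D(E_0-\sqrt s)\big| .$$
With Eq. (20) the sum becomes
$$\Phi(s_0)\le2N\gamma+\tfrac32\kappa+\int\Phi\,d\alpha-\int\Phi\,d\sigma .\tag{21}$$

The last term is bounded above independently of the chain. Indeed, $1/D$ is the corner element of the resolvent, so $1/D=\sum_jc_j/(E-E_j)$ with $\sum|c_j|\le1$. Boole's identity [20] states that for positive $c_j$ the modulus of such a sum exceeds $y$ on a set of length $2\sum c_j/y$. Treating the positive and negative $c_j$ separately, we find that $|1/D|>y$ on a set of length at most $4/y$. Hence $\int\ln^+|1/D|\,dE\le4$, while $\sigma$ has a bounded density in $E$.

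It remains to pass from $D$ to $M$. Add numbers $u_1,u_N\in[0,1]$ to the two end potentials. Equation (21) still holds, and $D$ becomes a polynomial in $u_1,u_N$ whose coefficients are the entries of $M$, up to signs. A product of nonzero polynomials is nonzero. By compactness, some choice of $u_1,u_N$ therefore gives
$$|D(E_+)D(E_-)|\ge c\,\|M(E_+)\|\,\|M(E_-)\|,\qquad E_\pm=E_0\pm v,$$
with an absolute constant $c>0$. Also $|D|\le4\|M\|$ at every energy. Thus
$$\sum_\pm\ln\|M(E_\pm)\|\le2N\gamma+\sum_\pm\int\ln\|M(E_0\pm\sqrt s)\|\,d\alpha+{\rm const}.\tag{22}$$
The integrals involve only energies in $P$. If $T\ge1-\delta$ there, then $T(E_+)T(E_-)\ge c\,e^{-4N\gamma}$. This gives $\Gamma\le\gamma(h,v)$ and completes the proof of (iii).

As an illustration, for $h=0.5$ and $v=0.55$ Eq. (6) gives $\gamma\approx0.22$. A margin of 5% of the transparent width therefore allows about $1.9$ dB of attenuation per scatterer in a long chain, and no more. The optimal amplitude is $W=3.5$.

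The bounds also apply to infinite random chains. For any bounded stationary ergodic sequence $U_n$, the average of $N^{-1}\ln\|M\|$ converges boundedly to $l^{-1}$. If $l^{-1}=0$ on $P$, averaging Eqs. (9) and (22) gives, in the respective settings,
$$l^{-1}(E)\le\tfrac12(1+Cw)\,g(E),\qquad l^{-1}(E_+)+l^{-1}(E_-)\le2\gamma(h,v).\tag{23}$$
The jump of $l^{-1}$ that the Born formula assigns to a step in the power spectrum [4,5] therefore cannot be exact, whatever the correlations. The steepest possible pair of edges around a transparent interval with $h<1$ has
$$l^{-1}\simeq\sqrt{\frac{\Delta}{2h}\Big(1-\frac{h^4}4\Big)},\qquad\Delta=v-h\to0.$$

A few limitations should be stated. Although the optimization runs over all sequences, the chains that approach the optimum are periodic with tapered ends, not random. They need strong scatterers, of order $1/w$ in a narrow window. The tapers do not affect $\Gamma$, but they lengthen as $\delta\to0$, and we have not optimized them. For patterns that fill the whole zone, such as those of Ref. [5], the bound (3) applies to any closed window inside the band, but our constructions do not. The exact optimum at finite width remains open for several transparent intervals and for the Kronig-Penney model. Absorption and fabrication errors have been neglected, and all results reported here are analytical.
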